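# A short proof of well-posedness for backward SDEs on the Sierpinski gasket

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Liu and Z. Qian established existence and uniqueness for backward stochastic differential equations, of deterministic or stochastic duration, driven by the Brownian martingale of the Sierpinski gasket. We show that a single contraction settles both cases, once a large linear term has been added to and subtracted from the drift. One auxiliary function on the gasket gives the exponential integrability of the quadratic variation, and shows that no exponential weight is needed when the duration is bounded. The Feynman–Kac formula for semi-linear parabolic equations is reduced to the time-independent case by Fourier series.

**Keywords** Sierpinski gasket, backward stochastic differential equations, random terminal time, Feynman–Kac formula

**Mathematics Subject Classification** 28A80, 60H10, 60H30

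## 1 Introduction

On the Sierpinski gasket, volume and energy are carried by mutually singular measures. S. Kusuoka [9] proved this, and showed that the martingale part of every function of finite energy is an integral against one martingale $W$. A backward stochastic differential equation (BSDE) on the gasket therefore has two drifts, one in $dt$ and one in $d\langle W\rangle_t$.

Liu and Qian [10] developed the theory of these equations. They treat deterministic durations by Picard iteration, and stochastic durations by a separate argument based on the method of continuity and a change of unknowns. They obtain exponential moments of $\langle W\rangle$ from heat kernel estimates and iterated integrals. Their Feynman–Kac formula uses the stochastic calculus of generalized Dirichlet forms.

This paper gives shorter proofs, based on three observations.

(i) If the linear equation used in the iteration is strongly damped, the iteration contracts on the whole random interval, under the natural monotonicity condition. One Itô computation and Doob's $L^2$ inequality then prove both existence theorems. No continuation, approximation of the duration, or Burkholder–Davis–Gundy inequality is needed.

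(ii) Minimizing a quadratic functional produces a bounded function $q\ge1$ for which $q(X_t)$ has a large negative drift in $d\langle W\rangle_t$. Exponential integrability follows at once. Moreover, multiplying the weight by $q(X_t)^{-1/2}$ lets the exponent of $t$ do the work of the exponent of $\langle W\rangle_t$.

(iii) The Fourier coefficients in time of a weak parabolic solution solve elliptic equations, to which the ordinary Fukushima decomposition applies.

For stochastic durations, and for deterministic durations with sufficiently large weights, existence, uniqueness and the estimate in the weighted space require only Lemma 4.1 and Proposition 5.2 with its first choice of weight. No heat kernel estimate is used anywhere. Some assertions of [10] are false as printed. We list the necessary corrections in Remark 3.4 and give counterexamples in Section 5.4.

Section 2 collects the background and Section 3 states the theorems. Section 4 proves two properties of $W$. The BSDEs are solved in Section 5, and Section 6 treats the parabolic equations.

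## 2 Notation and known results

### 2.1 The Dirichlet form and its diffusion

Let $V_0$ be the vertex set of an equilateral triangle. The gasket $\mathbb S$ is the attractor of the maps $F_a(x)=(x+a)/2$, $a\in V_0$. An *$n$-cell* is a set $\Delta=F_\Delta(\mathbb S)$ with $F_\Delta=F_{a_1}\circ\dots\circ F_{a_n}$. Distinct points of $F_\Delta(V_0)$ are *$n$-neighbours*, and $V_n$ is the union of the sets $F_\Delta(V_0)$. The probability measure $\mu$ gives mass $3^{-n}$ to each $n$-cell. The energy is the increasing limit
$$\mathcal E(v)=\lim_{n\to\infty}\frac12\Big(\frac53\Big)^n\sum_{\{x,y\}\ n\text{-neighbours}}(v(x)-v(y))^2 .$$
(Counting ordered pairs would double $\mathcal E$ and leave all our inequalities valid.) Put $\mathcal F(\mathbb S)=\{v\in C(\mathbb S):\mathcal E(v)<\infty\}$, and let $\mathcal F(\mathbb S\setminus V_0)$ be the subspace of functions vanishing on $V_0$.

We use the following facts from [7, Chapters 2, 3 and 5]. The form $\mathcal E$ is a regular local Dirichlet form on $L^2(\mu)$, and
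$$\sum_{n\text{-cells }\Delta}\mathcal E(v\circ F_\Delta)=(3/5)^n\,\mathcal E(v).\tag{2.1}$$
Its diffusion $(X_t,\mathbb P_x)$ is conservative, and its semigroup $P_t$ has a continuous symmetric density $p_t(x,y)$ for $t>0$. The effective resistance $R(x,y)=\sup_v|v(x)-v(y)|^2/\mathcal E(v)$ is a metric.

For $n$-neighbours we have $R\le2(3/5)^n$, and every point of $V_n\setminus V_{n-1}$ has an $n$-neighbour in $V_{n-1}$. Hence $R\le2+4\sum_{n\ge1}(3/5)^n=8$ on the dense set $\bigcup_nV_n$, so that
$$(\operatorname{osc}_{\mathbb S}v)^2\le8\,\mathcal E(v).\tag{2.2}$$

By (2.2), points have positive capacity and every finite measure is smooth. The following results of [6, Sections 5.1, 5.2 and 5.4] therefore hold for every starting point. To each finite signed measure $m$ corresponds a continuous additive functional $A^m$. It is linear in $m$ and increasing if $m\ge0$. Moreover $A^\mu_t=t$, and $dA^{km}=k(X)\,dA^m$ for $k\in L^1(|m|)$.

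*Revuz's formula.* For $k,m\ge0$, one has $\mathbb E_\mu\int_0^\infty k(r,X_r)\,dA^m_r=\iint k\,dm\,dr$. By the Markov property it follows that
$$\mathbb E_x\int_\delta^T k(r,X_r)\,dA_r^m\le\|p_\delta\|_\infty\int_\delta^T\!\!\int_{\mathbb S}k\,dm\,dr,\qquad 0<\delta<T.\tag{2.3}$$

*Fukushima's decomposition.* Let $M^{[v]}$ denote the martingale part of $v(X)$, for $v\in\mathcal F(\mathbb S)$. If $\mathcal E(v,\eta)=\int\eta\,dm$ for all $\eta\in\mathcal F(\mathbb S)$, then
$$v(X_t)-v(X_0)=M^{[v]}_t-A^m_t.\tag{2.4}$$

### 2.2 Kusuoka's measure and the Brownian martingale

Kusuoka's probability measure is given on $n$-cells by
$$\nu(\Delta)=\tfrac12(5/3)^n\|\mathbf Y_{a_n}\cdots\mathbf Y_{a_1}\|_{\rm HS}^2 .$$
Here the $\mathbf Y_a$ are the harmonic extension matrices modulo constants. They are symmetric operators on a Euclidean plane, with eigenvalues $3/5$ and $1/5$. Consequently
$$\nu(\Delta)\le(3/5)^n.\tag{2.5}$$

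By [9, Theorem (5.4)], there are a continuous martingale additive functional $W$ with $\langle W\rangle=A^\nu$ and a bounded linear map $\nabla:\mathcal F(\mathbb S)\to L^2(\nu)$ such that
$$M_t^{[v]}=\int_0^t\nabla v(X_r)\,dW_r .$$
This defines the *Brownian martingale* and the *gradient*, up to a sign convention that plays no role here.

## 3 Statement of the main results

Non-linear BSDEs go back to Pardoux and Peng [12]. Picard iteration in exponentially weighted norms is the standard approach [5], and El Karoui and Huang [4] extended it to general driving martingales. It requires weights that dominate all the Lipschitz constants, and it takes no advantage of monotonicity. Monotone equations of random duration are usually solved by continuation [14, Section 7.3], as in [10], or by approximation from bounded durations [1]. See [16] for recent results with much more general growth. Delbaen and Tang [2] dispense with weights on a bounded interval by means of Fefferman's inequality and sliceable BMO martingales, with constants that depend on the slicing.

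Our damping is an adaptation of Zarantonello's iteration for Lipschitz, strongly monotone operators [15]. We have not found this use of it, or the weight of Lemma 5.1(ii), in the literature. Other borrowed ideas are credited where they occur.

Fix an initial law $\lambda$. Write $\mathbb E=\mathbb E_\lambda$, and let $\{\mathcal F_t\}$ be the augmented filtration of $X$. Put
$$B^0_t=t,\qquad B^1_t=\langle W\rangle_t,\qquad B=B^0+B^1 .$$
For $\beta=(\beta_0,\beta_1)\in[0,\infty)^2$, let $\rho_t=\exp(2\beta_0t+2\beta_1\langle W\rangle_t)$.

Let $\tau$ be a stopping time and let $\xi$ be $\mathcal F_\tau$-measurable. On $\{\tau=\infty\}$ we take $\xi$, and any product containing it, to be zero. The equation is
$$dY_t=-g(t,Y_t)\,dt-f(t,Y_t,Z_t)\,d\langle W\rangle_t+Z_t\,dW_t,\qquad Y_\tau=\xi .\tag{3.1}$$
The coefficients are progressively measurable, so that their integrals are adapted. We always assume that, almost surely and for all values of the arguments,
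$$|g(t,y)-g(t,\bar y)|\le\tfrac{K_0}2|y-\bar y|,\qquad|f(t,y,z)-f(t,\bar y,\bar z)|\le\tfrac{K_0}2|y-\bar y|+K_1|z-\bar z|.\tag{H1}$$
Let $\kappa_0,\kappa_1$ be real numbers such that
$$\begin{aligned}(y-\bar y)\big(g(t,y)-g(t,\bar y)\big)&\le-\kappa_0|y-\bar y|^2,\\ (y-\bar y)\big(f(t,y,z)-f(t,\bar y,z)\big)&\le-\kappa_1|y-\bar y|^2.\end{aligned}\tag{H2}$$
By (H1), the choice $\kappa_0=\kappa_1=-K_0/2$ is always allowed.

A *solution* is a pair $(Y,Z)$, with $Y$ continuous and adapted and $Z$ progressive, which satisfies the differential equation in (3.1) on $[0,t\wedge\tau]$ for every finite $t$, and for which
$$\lim_{t\to\infty}\mathbb E\big[\rho_{t\wedge\tau}|Y_{t\wedge\tau}-\xi|^2\big]=0.\tag{3.2}$$
For bounded $\tau$, (3.2) just says that $Y_\tau=\xi$. The space $\mathcal V^\beta$ consists of the pairs with
$$\|(Y,Z)\|_\beta^2=\mathbb E\Big[\sup_{t\ge0}\rho_{t\wedge\tau}Y_{t\wedge\tau}^2+\int_0^\tau\rho Y^2\,dB+\int_0^\tau\rho Z^2\,d\langle W\rangle\Big]<\infty .$$
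This quantity is within a factor $2$ of the squared norm used in [10]. The size of the data is
$$D_\beta=\mathbb E\Big[\rho_\tau\xi^2+\int_0^\tau\rho_r\,g(r,0)^2\,dr+\int_0^\tau\rho_r\,f(r,0,0)^2\,d\langle W\rangle_r\Big].$$

**Theorem 3.1.** *Let $\tau\le T$ for a constant $T$.*

*(a) Two solutions of (3.1) coincide if their difference $(\hat Y,\hat Z)$ satisfies either $\mathbb E\sup_{t\le\tau}|\hat Y_t|^p<\infty$ for some $p>1$, or $\mathbb E\int_0^\tau\hat Z^2\,d\langle W\rangle<\infty$.*

*(b) For every $\beta\in[0,\infty)^2$ with $D_\beta<\infty$, equation (3.1) has exactly one solution in $\mathcal V^\beta$, and*
$$\|(Y,Z)\|_\beta^2\le C\,D_\beta\tag{3.3}$$
*with $C=C(K_0,K_1,\beta,T)$. If $\beta_i\ge1$ and $\beta_i>36K_i^2$ for $i=0,1$, then $C$ depends only on $K_0,K_1,\beta$, and $\tau$ need not be bounded.*

**Theorem 3.2.** *Let $\tau$ be arbitrary. Suppose that $\beta\in[0,\infty)^2$, $D_\beta<\infty$, and*
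$$\beta_0+\kappa_0>0,\qquad\beta_1+\kappa_1>K_1^2/2.\tag{3.4}$$
*Then (3.1) has exactly one solution in $\mathcal V^\beta$, and (3.3) holds with $C=C(K_0,K_1,\kappa_0,\kappa_1,\beta)$. This is also the only solution that satisfies, on each interval $[0,T\wedge\tau]$, one of the two integrability conditions in Theorem 3.1(a).*

For the last theorem, let $g(t,x,y)$ and $f(t,x,y,z)$ be deterministic continuous functions, defined for $(t,x)\in[0,T]\times\mathbb S$, which satisfy (H1) uniformly in $(t,x)$. Let $\varphi\in C([0,T]\times V_0)$ and $\psi\in L^2(\mu)$. A function $u\in C([0,T)\times\mathbb S)\cap L^2(0,T;\mathcal F(\mathbb S))$ is a *weak solution* if $u=\varphi$ on $[0,T)\times V_0$, if $u(t)\to\psi$ in $L^2(\mu)$ as $t\uparrow T$, and if
$$\frac d{dt}\langle u,\eta\rangle_\mu-\mathcal E(u,\eta)=-\langle g(t,\cdot,u),\eta\rangle_\mu-\langle f(t,\cdot,u,\nabla u),\eta\rangle_\nu\tag{3.5}$$
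as distributions on $(0,T)$, for each $\eta\in\mathcal F(\mathbb S\setminus V_0)$. Every weak solution in the sense of [10, Definition 3.17] has these properties. We set $u(T)=\psi$ and $\sigma=\inf\{t\ge0:X_t\in V_0\}$.

**Theorem 3.3.** *Let $u$ be a weak solution, $s\in[0,T)$, $x\in\mathbb S$ and $\tau=(T-s)\wedge\sigma$. Under $\mathbb P_x$, the pair*
$$(Y_t,Z_t)=\big(u(s+t,X_t),\nabla u(s+t,X_t)\big)$$
*is the unique solution in $\mathcal V^0$ of (3.1) with coefficients $g(s+t,X_t,y)$ and $f(s+t,X_t,y,z)$ and terminal value*
$$\xi=\varphi(s+\sigma,X_\sigma)1_{\{\sigma<T-s\}}+\psi(X_{T-s})1_{\{\sigma\ge T-s\}}.$$
*In particular $u(s,x)=\mathbb E_xY_0$, and there is at most one weak solution.*

**Remark 3.4.** These results correspond to Theorems 3.5, 3.10 and 3.19 of [10].

(i) Theorem 3.1(b) contains [10, Theorem 3.5(b)] as printed, including the threshold $36K_i^2$ and the independence of $C$ from $T$. The estimate in the proof of [10, Lemma 5.2] omits a term in $\hat y^2\,d\langle W\rangle$. With that term restored, the argument there also needs $\beta_1$ to be large relative to $K_0$.

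(ii) Parts (a) of [10, Theorems 3.5 and 3.10] assert uniqueness without an integrability condition of the kind imposed above. This is false (Example 5.3).

(iii) Condition (A′.7) of [10] reads $\beta_0-\kappa_0>0$ and $\beta_1-\kappa_1+K_1^2/2>0$. With these signs uniqueness fails even in $\mathcal V^\beta$ (Example 5.4). Condition (3.4) is what the change of unknowns in [10] actually requires.

(iv) The Lipschitz condition is used in the proof of [10, Theorem 3.19] but is absent from its statement. It cannot be dropped (Example 5.5). We have also restored the time shift by $s$ in $\xi$.

## 4 Two properties of the Brownian martingale

### 4.1 Martingale representation

In [10] the next lemma is deduced from a general theorem of Qian and Ying [13]. On the gasket, eigenfunctions make the classical induction over cylinder functions immediate.

**Lemma 4.1.** *Every $\zeta\in L^2(\mathcal F_\infty)$ has the form $\mathbb E[\zeta\mid\mathcal F_0]+\int_0^\infty Z\,dW$, with $Z$ progressive and $\mathbb E\int_0^\infty Z^2\,d\langle W\rangle<\infty$.*

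*Proof.* The variables of this form make up a closed subspace $\mathcal R$. Since $p_t$ is bounded, $P_t$ is compact on $L^2(\mu)$. The eigenfunctions of $\mathcal E$ therefore span a dense subspace of $\mathcal F(\mathbb S)$, and hence, by (2.2), of $C(\mathbb S)$.

If $v$ is an eigenfunction with eigenvalue $a$, then (2.4) gives $d(e^{at}v(X_t))=e^{at}\nabla v(X_t)\,dW_t$. So for $s<t$ and bounded $\mathcal F_s$-measurable $\zeta$,
$$\zeta\,v(X_t)-\zeta\,P_{t-s}v(X_s)\in\mathcal R .$$
By uniform approximation this holds for all $v\in C(\mathbb S)$. Induction on $n$ now shows that $\mathcal R$ contains every product $v_0(X_0)v_1(X_{t_1})\cdots v_n(X_{t_n})$ with continuous $v_j$. These products are total in $L^2(\mathcal F_\infty)$. ∎

### 4.2 Exponential integrability

The cell-by-cell estimate in the next proof is the one behind the Sobolev inequalities of [11, Section 3], here with explicit constants.

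**Lemma 4.2.** *Let $c\ge1$ and $\alpha=28c^2$. There is $q\in\mathcal F(\mathbb S)$, depending only on $c$, such that $q\ge1$ and*
$$dq(X_t)=\alpha\big(q(X_t)-1\big)\,dt-c\,q(X_t)\,d\langle W\rangle_t+\nabla q(X_t)\,dW_t .\tag{4.1}$$

*Proof.* On an $n$-cell $\Delta$, (2.2) gives
$$\max_\Delta v^2\le2\min_\Delta v^2+2(\operatorname{osc}_\Delta v)^2\le2\cdot3^n\int_\Delta v^2\,d\mu+16\,\mathcal E(v\circ F_\Delta).$$
Multiply by $\nu(\Delta)$ and sum, using (2.1) and (2.5):
$$\int v^2\,d\nu\le2(9/5)^n\int v^2\,d\mu+16(9/25)^n\mathcal E(v).$$
Choose $n\ge3$ with $(9/5)^{n-4}<c\le(9/5)^{n-3}$. Since $2(9/5)^4<21$ and $16(9/25)^3<3/4$, we obtain
$$c\int v^2\,d\nu\le\frac34\Big(\mathcal E(v)+\alpha\int v^2\,d\mu\Big).$$
Thus the quadratic part of
$$J(v)=\mathcal E(v)+\alpha\int v^2\,d\mu-c\int v^2\,d\nu-2c\int v\,d\nu$$
is the square of an equivalent Hilbert norm on $\mathcal F(\mathbb S)$, and $J$ has a unique minimizer $v$. As $J(|v|)\le J(v)$, we have $v\ge0$. For $q=1+v$, the Euler equation reads
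$$\mathcal E(q,\eta)=c\int q\eta\,d\nu-\alpha\int(q-1)\eta\,d\mu,\qquad\eta\in\mathcal F(\mathbb S).$$
Now apply (2.4). ∎

The usual supersolution argument then gives all exponential moments.

**Corollary 4.3.** *For $c\ge1$ and $t\ge0$, one has $\mathbb E\,e^{c\langle W\rangle_t}\le\|q\|_\infty e^{28c^2t}$.*

*Proof.* By (4.1), $e^{c\langle W\rangle_t-\alpha t}q(X_t)$ is a positive local supermartingale, hence a supermartingale. Since $q\ge1$, the bound follows. ∎

## 5 Solving the BSDEs

### 5.1 One contraction for all durations

Write $dU\succeq dV$ if $U-V$ is the sum of a continuous local martingale and a non-decreasing process.

**Lemma 5.1.** *Every continuous semimartingale $Y$ with martingale part $\int Z\,dW$ satisfies*
$$d(wY^2)\succeq w\big[2Y\,dY+2Y^2(\gamma_0\,dt+\gamma_1\,d\langle W\rangle)+\theta Z^2\,d\langle W\rangle\big]\tag{5.1}$$
*for each of the following choices:*

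*(i) $w=\rho$, $\gamma=\beta$ and $\theta=1$;*

*(ii) $w=\rho\,q(X)^{-1/2}$, $\gamma=(\beta_0-7c^2,\ \beta_1+c/4)$ and $\theta=1/3$, with $c$ and $q$ as in Lemma 4.2.*

*In both cases $w\le\rho$, and $\rho/w$ is bounded by a constant.*

*Proof.* Case (i) is Itô's formula. In case (ii), put $b=(\nabla q/q)(X)$. By (4.1),
$$\frac{dw}w=\Big(2\gamma_0+\frac{\alpha}{2q(X)}\Big)dt+\Big(2\gamma_1+\frac38b^2\Big)d\langle W\rangle-\frac b2\,dW .$$
The product rule now gives (5.1), because
$$\tfrac38b^2Y^2-bYZ+Z^2=\tfrac38\big(bY-\tfrac43Z\big)^2+\tfrac13Z^2 .\qquad∎$$

**Proposition 5.2.** *Let $\tau$ be arbitrary and $D_\beta<\infty$. Suppose that, for one of the choices in Lemma 5.1,*
$$m_0:=\gamma_0+\kappa_0>0,\qquad m_1:=\gamma_1+\kappa_1>\frac{K_1^2}{2\theta}.\tag{5.2}$$
*Then (3.1) has exactly one solution in $\mathcal V^\beta$. It satisfies (3.3) with a constant depending only on $K_0,K_1,\kappa_0,\kappa_1,\beta$ and, in case (ii), on $c$.*

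*Proof.* Fix $\ell>0$ so large that $\ell_i:=\ell-\gamma_i\ge\max(1,K_0/2)$ for $i=0,1$, and that
$$k^2:=\max\Big\{\Big(1-\frac{m_0}\ell\Big)^2,\ \Big(1-\frac{m_1}\ell\Big)^2+\frac{K_1^2}{\theta\ell}\Big\}<1 .$$
This is possible by (5.2). Put $L=\ell_0B^0+\ell_1B^1$. Let $\mathcal H$ be the Hilbert space of progressive pairs $h=(h_0,h_1)$ with
$$\|h\|^2=\mathbb E\sum_i\int_0^\tau wh_i^2\,dB^i<\infty .$$
For $h\in\mathcal H$, write $dH=\sum_ih_i\,dB^i$ and consider the damped linear equation
$$dY=Y\,dL-dH+Z\,dW,\qquad Y_\tau=\xi.\tag{5.3}$$

**Step 1.** *Solution of (5.3).* For finite $t\le\tau$, put
$$U_t=e^{L_t-L_\tau}\xi+\int_t^\tau e^{L_t-L_r}\,dH_r .$$
The weight $\rho$ is non-decreasing, and $\int_t^\tau e^{2(L_t-L_r)}dB_r\le1$ because $dL\ge dB$. The Cauchy–Schwarz inequality therefore gives
$$\sqrt{\rho_t}\,|U_t|\le\Gamma_t:=\sqrt{\rho_\tau}\,|\xi|+\Big(\sum_i\int_{t\wedge\tau}^\tau\rho h_i^2\,dB^i\Big)^{1/2}.$$
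The process $\Gamma$ is non-increasing, and $\Gamma_0\in L^2$. By Lemma 4.1, the martingale $M_t=\mathbb E[U_0\mid\mathcal F_t]$ satisfies $dM=z\,dW$ for some $z$. Then
$$Y_t=e^{L_t}\Big(M_t-\int_0^te^{-L}\,dH\Big),\qquad Z_t=e^{L_t}z_t$$
satisfy the differential equation in (5.3), and $Y_\tau=\xi$ on $\{\tau<\infty\}$.

On $\{t\le\tau\}$ we have $Y_t=\mathbb E[U_t\mid\mathcal F_t]$, so $\sqrt{\rho_t}|Y_t|\le\mathbb E[\Gamma_s\mid\mathcal F_t]$ for $s\le t$. With $s=0$, Doob's inequality gives
$$\mathbb E\sup_t\rho_{t\wedge\tau}Y_{t\wedge\tau}^2\le4\,\mathbb E\,\Gamma_0^2 .\tag{5.4}$$
Letting $t\to\infty$ and then $s\to\infty$ shows that $\rho_tY_t^2\to0$ on $\{\tau=\infty\}$. So (3.2) holds by dominated convergence.

**Step 2.** *The energy inequality.* Let $(Y,Z)$ be any solution of (5.3) for which the left side of (5.4) is finite. By (5.1) and the inequality $2\ell Yh_i\le\ell^2Y^2+h_i^2$,
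$$\ell\,d(wY^2)\succeq w\Big[\ell^2Y^2\,dB+\theta\ell Z^2\,d\langle W\rangle-\sum_ih_i^2\,dB^i\Big].$$
Integrate up to $t\wedge\tau$ and take expectations along a localizing sequence. The localization can be removed because $\sup wY^2$ is integrable. Now let $t\to\infty$, using (3.2) and $w\le\rho$:
$$\mathbb E\int_0^\tau w\big(\ell^2Y^2\,dB+\theta\ell Z^2\,d\langle W\rangle\big)\le\ell\,\mathbb E[\rho_\tau\xi^2]+\|h\|^2.\tag{5.5}$$
Thus the solution of Step 1 lies in $\mathcal V^\beta$. Applying (5.5) to a difference shows that it is the only solution of (5.3) in that space.

**Step 3.** *The contraction.* With $(Y,Z)$ the solution of (5.3), define $\Phi:\mathcal H\to\mathcal H$ by
$$\Phi(h)=\big(\ell_0Y+g(\cdot,Y),\ \ell_1Y+f(\cdot,Y,Z)\big).$$
The solutions of (3.1) in $\mathcal V^\beta$ correspond exactly to the fixed points of $\Phi$.

By (H1), (H2) and $\ell_i\ge K_0/2$, the difference quotients in $y$ of $\ell_0y+g$ lie in $[0,\ell-m_0]$, and those of $\ell_1y+f$ lie in $[0,\ell-m_1]$. Denote by hats the differences arising from two elements of $\mathcal H$. Then $\hat\Phi_0^2\le k^2\ell^2\hat Y^2$ and, by Cauchy–Schwarz,
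$$\hat\Phi_1^2\le\big((\ell-m_1)|\hat Y|+K_1|\hat Z|\big)^2\le k^2\big(\ell^2\hat Y^2+\theta\ell\hat Z^2\big).$$
Inequality (5.5) with $\xi=0$ yields $\|\hat\Phi\|\le k\|\hat h\|$. Hence $\Phi$ has a unique fixed point $h$, and $\|h\|\le\|\Phi(0)\|/(1-k)$.

Finally, $\|\Phi(0)\|^2\le CD_\beta$ by (H1) and (5.5). Inserting the resulting bound for $h$ into (5.4) and (5.5) gives (3.3). ∎

### 5.2 Deterministic and bounded durations

*Proof of Theorem 3.1(b).* Take $\kappa_0=\kappa_1=-K_0/2$. For the two choices of weight, (5.2) becomes
$$\text{(i)}\quad\beta_0>\frac{K_0}2,\quad\beta_1>\frac{K_0+K_1^2}2;\qquad\qquad\text{(ii)}\quad\beta_0>7c^2+\frac{K_0}2,\quad\beta_1+\frac c4>\frac{K_0+3K_1^2}2 .$$

Suppose that $\beta_i\ge1$ and $\beta_i>36K_i^2$. If $K_0<1/2$, then (i) holds. If $K_0\ge1/2$, then (ii) holds with $c=2K_0$. In either case Proposition 5.2 applies, for any $\tau$.

For general $\beta$ and $\tau\le T$, take $c=1+2K_0+6K_1^2$ and increase $\beta_0$ until (ii) holds. This changes $\rho$ on $[0,T]$ only by a bounded factor, so Proposition 5.2 again gives the result. ∎

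*Proof of Theorem 3.1(a).* We use the standard linearization, as in [5]. First, Gronwall's inequality gives
$$\sup_{t\le\tau}|\hat Y_t|\le e^{K_0B_T/2}\Big(K_1\Big(\langle W\rangle_T\int_0^\tau\hat Z^2\,d\langle W\rangle\Big)^{1/2}+2\sup_{t\le\tau}\Big|\int_0^t\hat Z\,dW\Big|\Big).$$
By Corollary 4.3 and Hölder's inequality, the second hypothesis of (a) therefore implies the first, with any $p\in(1,2)$.

Assume the first hypothesis. Difference quotients of $g$ and $f$ give progressive processes with $|a_0|,|a_1|\le K_0/2$ and $|b|\le K_1$ such that
$$d\hat Y=-\hat Y\sum_ia_i\,dB^i-b\hat Z\,d\langle W\rangle+\hat Z\,dW .$$
Put $N=\int b\,dW$ and $\Lambda=\exp\big(\sum_i\int a_i\,dB^i+N-\frac12\langle N\rangle\big)$. Then $\Lambda\hat Y$ is a local martingale on $[0,\tau]$.

By Cauchy–Schwarz and Corollary 4.3,
$$\mathbb E\,e^{rN_\tau}\le\big(\mathbb E\,e^{2r^2K_1^2\langle W\rangle_T}\big)^{1/2}<\infty\qquad\text{for every }r.$$
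Since $\Lambda\le e^{K_0B_T/2}e^N$, Doob's inequality shows that $\sup\Lambda$ has moments of all orders. Hence $\sup|\Lambda\hat Y|$ is integrable, and $\Lambda\hat Y$ is a martingale with terminal value zero. So $\hat Y=0$, and its quadratic variation $\int\hat Z^2\,d\langle W\rangle$ vanishes too. ∎

### 5.3 Stochastic durations

*Proof of Theorem 3.2.* The assertions about $\mathcal V^\beta$ are Proposition 5.2 with $w=\rho$.

Let $(\bar Y,\bar Z)$ be another solution with the stated local integrability. By (3.2), $\mathbb E[\rho_{T\wedge\tau}\bar Y_{T\wedge\tau}^2]<\infty$ for large $T$. Theorem 3.1, applied on $[0,T\wedge\tau]$, then shows that $\sup_{t\le T\wedge\tau}\rho_t\bar Y_t^2$ is integrable.

For the difference of the two solutions, (5.1) and (3.4) give
$$d(\rho\hat Y^2)\succeq\rho\Big[2(\beta_0+\kappa_0)\hat Y^2dt+\big(2(\beta_1+\kappa_1)\hat Y^2-2K_1|\hat Y\hat Z|+\hat Z^2\big)d\langle W\rangle\Big]\succeq0 .$$
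Thus $\rho_{t\wedge\tau}\hat Y_{t\wedge\tau}^2$ is a non-negative submartingale. Its expectation tends to zero by (3.2), so it vanishes, and the two solutions coincide. ∎

### 5.4 Examples

The following examples justify Remark 3.4. In the first two, $\lambda=\mu$.

**Example 5.3.** This is the analogue of a familiar phenomenon for Wiener integrals [3]. Fix $y\in\mathbb S$ and let $Y_t=p_{T-t}(X_t,y)$ for $t<T$. This is a non-negative martingale of mean one, and Lemma 4.1 gives $dY=Z\,dW$. It has a finite limit $Y_T$, so $\int_0^TZ^2\,d\langle W\rangle<\infty$ almost surely. By Fatou's lemma,
$$\mathbb E_\mu\big[|X_T-y|\,Y_T\big]\le\lim_{t\uparrow T}\mathbb E_y|X_{T-t}-y|=0 .$$
Since $X_T\ne y$ almost surely, $Y_T=0$. Hence both $(Y,Z)$ and $(0,0)$ solve (3.1) with $\tau=T$ and $\xi=g=f=0$.

**Example 5.4.** Take $g=f=2y$, $\xi=0$, $\beta=(1,1)$ and $\kappa_0=\kappa_1=-2$. Let $\tau$ be the exit time of $W$ from $(-\pi/2,\pi/2)$. It is finite, since $\langle W\rangle_t\to\infty$ by the ergodic theorem. All the printed hypotheses of [10, Theorem 3.10] hold. However, the pair
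$$(Y,Z)=e^{-2B+\langle W\rangle/2}\,(\cos W,\,-\sin W)$$
satisfies $dY=-2Y\,dB+Z\,dW$, $Y_\tau=0$ and $\rho(Y^2+Z^2)\le e^{-B}$. It is therefore a solution in $\mathcal V^\beta$ different from $(0,0)$.

**Example 5.5.** Let $v\in\mathcal F(\mathbb S\setminus V_0)$ be a Dirichlet eigenfunction with eigenvalue $a$. Take $f=\varphi=\psi=0$ and the continuous function
$$g(t,x,y)=ay+2\operatorname{sgn}(v(x))\sqrt{|v(x)y|}.$$
Both $u=0$ and $u=(T-t)^2v$ satisfy (3.5) with these boundary and terminal values.

## 6 Representation of weak solutions of parabolic equations

Representations for parabolic equations with measure data are usually derived from time-dependent Dirichlet forms; see [8]. Here (2.4) is enough.

*Proof of Theorem 3.3.* After a shift of time we may assume that $s=0$. Put $g^u=g(t,x,u)$ and $f^u=f(t,x,u,\nabla u)$. By (H1) and (2.2), we have $g^u\in L^2(dt\times\mu)$ and $\nabla u,f^u\in L^2(dt\times\nu)$. We fix Borel versions of these functions. By (2.3), the choice does not affect any integral below.

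**Step 1.** *Let $v\in\mathcal F(\mathbb S)$, $a\in L^2(\mu)$ and $b\in L^2(\nu)$. If $\mathcal E(v,\eta)=\langle a,\eta\rangle_\mu+\langle b,\eta\rangle_\nu$ for all $\eta\in\mathcal F(\mathbb S\setminus V_0)$, then on $[0,\sigma]$*
$$dv(X)=-a(X)\,dt-b(X)\,d\langle W\rangle+\nabla v(X)\,dW .$$

A linear functional vanishing on $\mathcal F(\mathbb S\setminus V_0)$ is a combination of the evaluations at the three points of $V_0$. So (2.4) applies with $m=a\mu+b\nu+m'$, where $m'$ is carried by $V_0$. Since $dA^{m'}=1_{V_0}(X)\,dA^{m'}$, the functional $A^{m'}$ vanishes on $[0,\sigma]$.

**Step 2.** *For $0<\delta<t<T$, almost surely on $\{t\le\sigma\}$,*
$$Y_t-Y_\delta=-\int_\delta^tg^u(r,X_r)\,dr-\int_\delta^tf^u(r,X_r)\,d\langle W\rangle_r+\int_\delta^tZ_r\,dW_r.\tag{6.1}$$

Choose $\chi\in C_c^\infty(0,T)$ equal to $1$ near $[\delta,t]$. Then $\chi u$ satisfies (3.5) with the sources $\chi g^u-\chi'u$ and $\chi f^u$ in place of $g^u$ and $f^u$. For $\omega\in(2\pi/T)\mathbb Z$, let $v_\omega,a_\omega,b_\omega$ be the Fourier coefficients in time of $\chi u$ and of these two sources. They belong to the complexifications of $\mathcal F(\mathbb S)$, $L^2(\mu)$ and $L^2(\nu)$ respectively, and
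$$\mathcal E(v_\omega,\eta)=\langle a_\omega+i\omega v_\omega,\eta\rangle_\mu+\langle b_\omega,\eta\rangle_\nu,\qquad\eta\in\mathcal F(\mathbb S\setminus V_0).$$
By Step 1 and the product rule, on $[0,\sigma]$,
$$d\big(e^{i\omega r}v_\omega(X_r)\big)=e^{i\omega r}\big[-a_\omega(X_r)\,dr-b_\omega(X_r)\,d\langle W\rangle_r+\nabla v_\omega(X_r)\,dW_r\big].$$
The analogue of (6.1) thus holds for each Fourier mode, and so for the Fejér means.

The Fejér means of $\chi u$ converge uniformly and in $L^2(0,T;\mathcal F(\mathbb S))$. Those of the sources converge in $L^2(dt\times\mu)$ and $L^2(dt\times\nu)$. By (2.3) and Itô's isometry, every term converges in $L^1(\mathbb P_x)$. This proves (6.1).

**Step 3.** *The endpoints.* By (2.3), $\mathbb E_x\int_\delta^TZ^2\,d\langle W\rangle<\infty$, and the right side of (6.1) is continuous in $t\in[\delta,T]$.

For $t\ge T/2$, the density of $X_t$ is bounded by $\|p_{T/2}\|_\infty$. Hence, for any $v\in C(\mathbb S)$,
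$$\limsup_{t\uparrow T}\|u(t,X_t)-\psi(X_T)\|_{L^2(\mathbb P_x)}\le2\|p_{T/2}\|_\infty^{1/2}\|\psi-v\|_{L^2(\mu)},$$
as one sees by inserting $v(X_t)$ and $v(X_T)$. The right side can be made arbitrarily small. Therefore (6.1) holds, almost surely, for all $t\in[\delta,\tau]$.

It remains to let $\delta\downarrow0$. Put $\tau'=\tau\wedge(T/2)$ and
$$I_\delta=\mathbb E_x\int_{\delta\wedge\tau'}^{\tau'}Z^2\,d\langle W\rangle<\infty .$$
On $[0,\tau']$, the processes $Y$ and $g^u(\cdot,X)$ are bounded, and $|f^u(\cdot,X)|\le C(1+|Z|)$. Since $\mathbb E_xB_T<\infty$, Itô's formula for $Y^2$ gives $I_\delta\le C+C\sqrt{I_\delta}$, with $C$ independent of $\delta$. Hence $\mathbb E_x\int_0^\tau Z^2\,d\langle W\rangle<\infty$, and (6.1) extends to $\delta=0$.

Thus $(Y,Z)$ solves (3.1). The data satisfy $D_0<\infty$, because $\varphi$, $p_T$, $g(\cdot,\cdot,0)$ and $f(\cdot,\cdot,0,0)$ are bounded. By Theorem 3.1(a), $(Y,Z)$ is the solution in $\mathcal V^0$ given by Theorem 3.1(b). That solution depends only on $g,f,\varphi,\psi$, and so does $u(0,x)=\mathbb E_xY_0$. ∎
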